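\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\JP}{\mathrm{J}}
\newcommand{\LOCC}{\mathrm{LOCC}}
\newcommand{\SEP}{\mathrm{SEP}}

\begin{document}
\title{How much negative probability is needed to simulate an arbitrary
gate between two parties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum gate between two parties can be replaced by a mixture of local
operations with positive and negative weights. The smallest total weight is
known for two qubit gates and for some other special families. Here it is
determined for every bipartite unitary, in any dimension, to within a factor of
$33$ without communication and a factor of $8$ with one-way classical
communication. The answer depends on four multiplicative norms of the gate,
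each given by a semidefinite program, so the exponential growth rate for $N$
copies is obtained exactly. Exact rates are also found for joint classical
post-processing and for separable operations. As a consequence, the open
question of whether classical communication can lower the cost of a unitary
gate has a positive answer. An example exists on four qubits, and the largest
possible advantage is linear in the local dimension.
\end{abstract}

\maketitle

\section{Introduction}

One way to measure the non-local content of a quantum computation is to ask how
much signal is lost when its entangling gates are replaced by local operations.
Hofmann \cite{Hof09} decomposed the controlled-NOT gate into three local
operations with weights $1$, $1$ and $-1$, so that a circuit of $N$ such gates
is simulated with an amplification factor of $\gamma=3^N$. Decompositions of
this kind are now used to cut a large circuit into two parts that run on
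separate devices \cite{Pen20,Mit21}. Since a fixed precision is reached by
increasing the number of runs by a factor of order $\gamma^2$, the central
problem is to find the smallest possible $\gamma$.

Piveteau and Sutter \cite{Piv24} showed that a joint decomposition of $N$
controlled-NOT gates across a cut reduces $3^N$ to $2^{N+1}-1$. Schmitt,
Piveteau and Sutter \cite{Sch25} and Harrow and Lowe \cite{Har25} then found the
optimum for all gates that have an operator Schmidt decomposition into local
unitaries, which includes all products of two qubit gates (see also
\cite{Ufr24}). For a general gate, there is an upper bound known as the product
extent \cite{Har25}, and there are lower bounds from the Choi state \cite{Piv24}
and from semidefinite programming \cite{Piv25}. The optimum for general gates
was left open in \cite{Sch25}. So was the question of whether classical
communication ever helps. It does help when a wire is cut \cite{Bre23}, but it
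gives no advantage for the gates solved in \cite{Sch25,Har25}, and the question
is still listed as open in \cite{Joh26}.

The present paper determines the minimal amplification factor of an arbitrary
bipartite unitary up to a universal constant, both without communication and
with one-way communication. The constant is paid once for the whole circuit, so
the base that replaces the $3$ in $3^N$ is found exactly for every gate. The
product extent turns out to exceed the optimum by a factor that can be
exponential in the number of qubits, and classical communication can give an
exponential advantage as well. For unrestricted two-way communication, the
problem is solved here for all gates controlled by one of the parties, but not
in general.

The main tool is the non-commutative Grothendieck inequality of Pisier and
Haagerup \cite{Haa85,Pis12}. The four norms that appear are versions of the
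Haagerup tensor norm, which has previously been applied to quantum games
\cite{Coo15}. One of them is the capacity of the gate to generate negativity,
which was bounded by Campbell \cite{Cam10} and has recently been expressed as a
semidefinite program \cite{Neg26}. Applying a Grothendieck inequality once to
many copies, so that its constant drops out of a rate, is also used in
\cite{Lam26}. What is new here is that these four norms together determine the
cost of a simulation, and that each type of classical coordination between the
parties removes one of them from the cost.

\section{Local operations and the four norms of a gate}
\label{sec:norms}

All Hilbert spaces are finite dimensional. The operator, Hilbert--Schmidt and
trace norms are written $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$, and a
contraction is an operator with $\|A\|\le1$. An instrument is a finite family of
operators with $\sum_a A_a^\dagger A_a\le I$. Any missing probability is
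assigned to further outcomes of weight zero. The operations available to the
parties A and B have the form
\begin{equation}
\label{eq:L}
L(\rho)=\sum_\tau s_\tau\,(A_\tau\otimes B_\tau)\,\rho\,
(A_\tau\otimes B_\tau)^\dagger ,\qquad -1\le s_\tau\le 1,
\end{equation}
where $s_\tau$ is the statistical weight given to the outcome $\tau$.

Five classes will be distinguished. In the class LO of \cite{Piv24,Sch25}, the
operators are $A_a\otimes B_b$ for two instruments, and the weights are products
$s_a s'_b$. The class J has the same operators but allows joint weights
$s_{ab}$, which can be assigned after both devices have finished. In the class
$\to$, the instrument of B may also depend on $a$, and $\leftarrow$ denotes its
mirror image. The class LOCC allows any finite number of rounds of
communication. Finally, SEP allows any instrument made of product operators. For
an operator $K$ and a class C, the minimal amplification factor is
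\begin{equation}
\gamma_{\rm C}(K)=\inf\Big\{\sum_k|\kappa_k| \;:\;
K\rho K^\dagger=\sum_k\kappa_k L_k(\rho)\ \mbox{for all }\rho\Big\},
\end{equation}
with real $\kappa_k$ and $L_k$ in C. The classes are nested, so
$\gamma_\SEP\le\gamma_\LOCC\le\gamma_\to\le\gamma_\JP\le\gamma_\LO$.

A finite family of local operators $\mathbf A=(A_i)$, which may be rectangular,
has a column norm and a row norm,
\begin{equation}
|\mathbf A|_c=\Big\|\sum_i A_i^\dagger A_i\Big\|^{1/2},\qquad
|\mathbf A|_r=\Big\|\sum_i A_i A_i^\dagger\Big\|^{1/2}.
\end{equation}
Choosing one of the two for each party gives four norms of a bipartite operator,
\begin{equation}
\label{eq:h}
h_{xy}(K)=\inf\Big\{|\mathbf A|_x\,|\mathbf B|_y \;:\;
K=\sum_i A_i\otimes B_i\Big\},\qquad x,y\in\{c,r\}.
\end{equation}
They enter the cost through the combinations
\begin{eqnarray}
\Gamma_\to &=& \max\{h_{cc}^2,\;h_{cr}^2\},\nonumber\\
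\Gamma_\JP &=& \max\{h_{cc}^2,\;h_{cr}^2,\;h_{rc}^2\},\label{eq:Gamma}\\
\Gamma_\LO &=& \max\{h_{cc}^2,\;h_{cr}^2,\;h_{rc}^2,\;h_{cc}h_{rr}\}.\nonumber
\end{eqnarray}
The main result is that {\it every bipartite unitary $U$ with local dimensions
at most $d$ satisfies}
\begin{eqnarray}
\Gamma_\LO\;\le\;\gamma_\LO\;\le\;33\,\Gamma_\LO, \label{eq:mainLO}\\
\Gamma_\JP\;\le\;\gamma_\JP\;\le\;660\,(\log_2 4d)^2\,\Gamma_\JP,
\label{eq:mainJ}\\
\Gamma_\to\;\le\;\gamma_\to\;\le\;8\,\Gamma_\to, \label{eq:main1}\\
2h_{cc}^2-1\;\le\;\gamma_\SEP\;\le\;2h_{cc}^2+1. \label{eq:mainS}
\end{eqnarray}
The upper bounds are derived in sections \ref{sec:int} and \ref{sec:dec}, and
the lower bounds in section \ref{sec:min}.

Both derivations use the dual description of (\ref{eq:h}). It is standard
\cite{Pis12}, but a short proof is included. For a density matrix $p$ on the
input or output space, respectively, let
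\begin{equation}
w_c^p(A)=A\sqrt p,\qquad w_r^p(A)=\sqrt p\,A,
\end{equation}
so that $|\mathbf A|_x^2=\max_p\sum_i\|w_x^p(A_i)\|_2^2$. For a linear
functional $u$ on bipartite operators, write $u(A,B)=u(A\otimes B)$. It will be
called an $xy$ witness if there are density matrices $p$ and $q$ such that
\begin{equation}
\label{eq:wit}
|u(A,B)|\le\|w_x^p(A)\|_2\,\|w_y^q(B)\|_2\qquad\mbox{for all }A,B.
\end{equation}
Equivalently, $u(A,B)=T(w_x^p(A),w_y^q(B))$, where $T$ is a bilinear form of
norm at most one on the two Hilbert--Schmidt spaces. If $S$ denotes the sum of
the Schmidt coefficients of a vector in the product of these spaces, then
\begin{equation}
\label{eq:dual}
h_{xy}(K)=\max_{xy\ \mathrm{witnesses}}|u(K)|
=\max_{p,q}\,S\big[(w_x^p\otimes w_y^q)(K)\big].
\end{equation}

The second equality is the duality of the operator norm and the trace norm, and
$|u(K)|\le h_{xy}(K)$ follows from the Cauchy--Schwarz inequality. For the
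converse, rescaling shows that $h_{xy}$ is the infimum of
$(|\mathbf A|_x^2+|\mathbf B|_y^2)/2$. Joining two decompositions then gives the
triangle inequality. By the Hahn--Banach theorem, there is a functional with
$u(K)=h_{xy}(K)$ and $|u|\le h_{xy}$ everywhere. For all finite families, the
function
\begin{equation}
(p,q)\mapsto\sum_i\Big(\frac12\|w_x^p(A_i)\|_2^2+\frac12\|w_y^q(B_i)\|_2^2
-\mathrm{Re}\,u(A_i,B_i)\Big)
\end{equation}
therefore has a non-negative maximum. The minimax principle states that, if each
member of a convex cone of continuous affine functions on a compact convex set
has a non-negative maximum, then all members are non-negative at one common
point. At that point, optimizing the scale and phase of a single pair $A,B$
gives (\ref{eq:wit}). This proves (\ref{eq:dual}).

For any fixed decomposition of $K$, the quantity $S$ in (\ref{eq:dual}) equals
the root fidelity $\|\sqrt{R_A}\sqrt{R_B^T}\|_1$, where $R_A$ and $R_B$ are the
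Gram matrices of the vectors $w_x^p(A_i)$ and $w_y^q(B_i)$. These matrices are
linear in $p$ and $q$. The semidefinite program for the fidelity \cite{Wat13}
therefore gives each $h_{xy}$ by a program of size polynomial in $d$.

\section{Local simulation of the interference between two operations}
\label{sec:int}

A decomposition of the operator $K$ has to be converted into a decomposition of
the map $K\rho K^\dagger$. For sums of local unitaries, this is achieved by the
double Hadamard test of \cite{Har25} or by the equivalent construction of
\cite{Sch25}. The following extension also allows measurements. An elementary
amplitude is an operator
\begin{equation}
\label{eq:amp}
F=\sum_{a,b}f(a,b)\sqrt{\mu_a\nu_b}\;(V_{ab}A_a)\otimes(W_{ab}B_b),
\end{equation}
where $(A_a)$ and $(B_b)$ are instruments, $V_{ab}$ and $W_{ab}$ are
contractions, $\mu$ and $\nu$ are probability distributions, and $f$ is real
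with $|f|\le1$. {\it If $K/\lambda$ is a convex combination of elementary
amplitudes, then}
\begin{equation}
\label{eq:int}
\gamma_\LOCC(K)\le2\lambda^2.
\end{equation}
{\it The same bound holds for $\gamma_\to$ if $V_{ab}=I$ and $b$ takes only one
value. It holds for $\gamma_\JP$ if $V_{ab}$ and $W_{ab}$ are identities, and
for $\gamma_\LO$ if each $F$ is a single product of contractions.}

To see this, draw two amplitudes $F$ and $F'$ independently from the convex
combination, and pad their intermediate spaces to equal dimensions. Each party
prepares an ancilla qubit in $(\ket0+\ket1)/\sqrt2$. Party A applies the
instrument
\begin{equation}
\kb00\otimes\sqrt{\mu'_{a'}}\,A_a+\kb11\otimes\sqrt{\mu_a}\,A'_{a'}
\end{equation}
with outcomes $(a,a')$, and B applies the corresponding instrument with outcomes
$(b,b')$. Next, A applies the contraction
$\kb00\otimes V_{ab}+\kb11\otimes V'_{a'b'}$, and B does the same with $W$ and
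$W'$. This is the only step that can require communication. Finally, the two
ancillas are used to measure either $X\otimes X$ or $-Y\otimes Y$, each with
probability $1/2$. The run is weighted by the result times $f(a,b)f'(a',b')$.

The average of the two observables is $\kb{00}{11}+\kb{11}{00}$. After summing
over all outcomes, the weighted output is therefore
\begin{equation}
\frac14\big(F\rho F'^\dagger+F'\rho F^\dagger\big).
\end{equation}
Its average over $F$ and $F'$ is $K\rho K^\dagger/(2\lambda^2)$, which proves
(\ref{eq:int}). In the three special cases, the procedure uses only a message
from A to B, only joint weights, or only products of local weights, as required.

The convex combinations will be found by duality. Let $\mathcal K$ be a set of
operators that is closed under phase factors and contains all products of
contractions. {\it If $|u(K)|\le\lambda$ for every linear functional with
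$|u|\le1$ on $\mathcal K$, then $K/\lambda'$ is a convex combination of elements
of $\mathcal K$ for every $\lambda'>\lambda$.} This is the separation theorem
for convex sets, applied to a convex hull that has zero in its interior. Since
$\gamma$ is an infimum, the difference between $\lambda'$ and $\lambda$ does not
affect any of the bounds.

\section{Local decompositions of an arbitrary gate}
\label{sec:dec}

The non-commutative Grothendieck inequality \cite{Haa85,Pis12} states that, if a
bilinear form on two matrix algebras satisfies $|u(A,B)|\le\|A\|\|B\|$, then
there are density matrices $p,p',q,q'$ with
\begin{equation}
\label{eq:GT}
\fl
|u(A,B)|\le\big(\Tr pA^\dagger A+\Tr p'AA^\dagger\big)^{1/2}
\big(\Tr qB^\dagger B+\Tr q'BB^\dagger\big)^{1/2}.
\end{equation}
It also holds for rectangular matrices, which can be regarded as corners of
square ones. By (\ref{eq:GT}), $u$ is a form of norm at most one in the vectors
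$w_c^p(A)\oplus w_r^{p'}(A)$ and $w_c^q(B)\oplus w_r^{q'}(B)$. Each of its four
blocks has norm at most one, so $u$ is a sum of four witnesses, one of each
type. Taking $\mathcal K$ to be the products of contractions gives
\begin{equation}
\label{eq:four}
\gamma_\LO(K)\le2\,(h_{cc}+h_{cr}+h_{rc}+h_{rr})^2.
\end{equation}

This bound is too large when $h_{rr}$ dominates. It can be improved by
simulating the gate together with the creation of an entangled state
$\Phi_m=m^{-1/2}\sum_{j=1}^m\ket j\otimes\ket j$, which is then discarded.
Discarding is local, so $\gamma_\LO(U)\le\gamma_\LO(U\otimes\Phi_m)$. The family
$(m^{-1/4}\ket j)$ has column norm $m^{1/4}$ and row norm $m^{-1/4}$, and these
norms multiply under tensor products of families. Applying (\ref{eq:four}) to
$U\otimes\Phi_m$ therefore gives, in terms of the norms of $U$,
\begin{equation}
\label{eq:m}
\gamma_\LO(U)\le2\Big(\sqrt m\,h_{cc}+h_{cr}+h_{rc}
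+\frac{h_{rr}}{\sqrt m}\Big)^2\qquad\mbox{for all integers }m\ge1.
\end{equation}
If $h_{rr}\le h_{cc}$, the choice $m=1$ gives $32\,\Gamma_\LO$. Otherwise,
choose a power of two $m\ge1$ within a factor of $\sqrt2$ of $h_{rr}/h_{cc}$.
The first and last terms then add up to at most
$(2^{1/4}+2^{-1/4})\sqrt{h_{cc}h_{rr}}$. Since $2(2+2^{1/4}+2^{-1/4})^2<33$, the
upper bound in (\ref{eq:mainLO}) follows.

For one-way communication, let $\mathcal K$ consist of the amplitudes
$\sum_a\sqrt{\mu_a}\,A_a\otimes W_a$, and suppose that $|u|\le1$ on
$\mathcal K$. Optimizing $\mu$ and the contractions $W_a$ shows that every
finite family satisfies
\begin{equation}
\sum_a\max_{\|W\|\le1}|u(A_a,W)|^2\le|\mathbf A|_c^2.
\end{equation}
The minimax principle then provides one density matrix $p$ with
$|u(A,B)|\le\|A\sqrt p\|_2\|B\|$ for all $A$ and $B$. Hence
$u(A,B)=\Tr[A\sqrt p\,D(B)]$ for a linear map $D$ with $\|D(B)\|_2\le\|B\|$. Now
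apply (\ref{eq:GT}) to the bilinear form $\Tr[D(B'^\dagger)^\dagger D(B)]$, set
$B'=B^\dagger$, and bound the geometric mean by the arithmetic mean. This gives
density matrices $q$ and $q'$ with
\begin{equation}
\|D(B)\|_2^2\le\Tr qB^\dagger B+\Tr q'BB^\dagger.
\end{equation}
Splitting into blocks as before, $u$ is the sum of a $cc$ witness and a $cr$
witness. Therefore
\begin{equation}
\label{eq:oneway}
\gamma_\to(U)\le2\,(h_{cc}+h_{cr})^2\le8\,\Gamma_\to.
\end{equation}

For joint post-processing, let $\mathcal K$ consist of the operators
$\sum_{j=1}^M z_jA_j\otimes B_j$, where $M$ is arbitrary, $z$ is a real unit
vector, and $(A_j)$ and $(B_j)$ are instruments. For sign vectors
$\alpha,\beta\in\{\pm1\}^M$, the operators $2^{-M/2}\sum_j\alpha_jA_j$ and
$2^{-M/2}\sum_j\beta_jB_j$ again form instruments. The Riesz product
\begin{equation}
g(\alpha,\beta)=\mathrm{Im}\prod_j(1+\rmi z_j\alpha_j\beta_j)
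\end{equation}
satisfies $|g|\le\prod_j(1+z_j^2)^{1/2}\le\sqrt{\rme}$, and the uniform average
of $g\,\alpha_j\beta_k$ is $z_j\delta_{jk}$. Every element of $\mathcal K$ is
thus $\sqrt{\rme}$ times an amplitude (\ref{eq:amp}) with $f=g/\sqrt{\rme}$,
uniform $\mu$ and $\nu$, and no conditional operations.

Suppose that $|u|\le1$ on this set. Choose
\begin{equation}
\fl
\ell=\lceil\log_2d\rceil,\qquad M=2^\ell,\qquad
H=\sum_{j=1}^M\frac1j\le\ell+1,\qquad z_j=\frac1{\sqrt{jH}}.
\end{equation}
These $z_j$ are the coefficients of the embezzling state \cite{Dam03}, which
Regev and Vidick \cite{Reg14} used to prove the Grothendieck inequality for
operator spaces. The expression $\sum_jz_ju(A_j,B_j)$ is a bilinear form of norm
at most one in the operators $\sum_j\ket j\otimes A_j$ and
$\sum_j\ket j\otimes B_j$. Applying (\ref{eq:GT}) to it and inserting
$\ket j\otimes A$ and $\ket j\otimes B$ gives
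\begin{equation}
\fl
z_j|u(A,B)|\le\big(\Tr pA^\dagger A+\Tr p'_jAA^\dagger\big)^{1/2}
\big(\Tr qB^\dagger B+\Tr q'_jBB^\dagger\big)^{1/2}.
\end{equation}
Here the $p'_j$ are the diagonal blocks of a density matrix, so $p'=\sum_jp'_j$
is a density matrix, and likewise for $q'_j$. Define
$\|A\|_{\rm in}^2=\Tr[(p+I/d_A)A^\dagger A]$ and
$\|A\|_{\rm out}^2=\Tr p'AA^\dagger$, where $d_A$ is the dimension of A, and use
the corresponding definitions for B. Summing over $j\le m$, with
$\sum_{j\le m}z_j\ge\sqrt{m/H}$ and the Cauchy--Schwarz inequality, shows that
\begin{equation}
\label{eq:allm}
\fl
|u(A,B)|\le\sqrt{\frac Hm}\,
\big(m\|A\|_{\rm in}^2+\|A\|_{\rm out}^2\big)^{1/2}
\big(m\|B\|_{\rm in}^2+\|B\|_{\rm out}^2\big)^{1/2}
\end{equation}
holds for all $m=1,\dots,M$ with the same density matrices.

Different values of $m$ can now be used for different parts of $u$. The
operators $\kb\phi\chi$ formed from eigenbases of $p'$ and $p$ are a basis that
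is orthogonal for both quadratic forms. For each of them, the ratio
$t=\|\cdot\|_{\rm out}^2/\|\cdot\|_{\rm in}^2$ is at most $d$. Let $\Pi_0$
project onto the basis operators with $t\le1$, and let $\Pi_k$ project onto
those with $2^{k-1}<t\le2^k$, for $k=1,\dots,\ell$. With the same construction
for B,
\begin{equation}
\label{eq:bands}
\fl
u(A,B)=u(\Pi_0A,\Pi_0B)+\sum_{k=0}^\ell u(\Pi_kA,\Pi_{\ge\max(k,1)}B)
+\sum_{k=0}^\ell u(\Pi_{>k}A,\Pi_kB).
\end{equation}
By (\ref{eq:allm}) with $m=1$, the modulus of the first term is at most
$2\sqrt H\|A\|_{\rm in}\|B\|_{\rm in}$. In term $k$ of the first sum, take
$m=2^k$. Then $t\le m$ for A and $t>m/2$ for B, so the term is bounded by
$\sqrt{6H}\|\Pi_kA\|_{\rm in}\|B\|_{\rm out}$. The first sum is therefore
bounded by $\sqrt{6H(\ell+1)}\|A\|_{\rm in}\|B\|_{\rm out}$. The second sum has
the same bound with the parties exchanged.

Since $p+I/d_A$ has trace two, the three parts of (\ref{eq:bands}) are multiples
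of $cc$, $cr$ and $rc$ witnesses, with
\begin{equation}
\fl
|u(U)|\le4\sqrt H\,h_{cc}+\sqrt{12H(\ell+1)}\,(h_{cr}+h_{rc})
\le11(\ell+1)\sqrt{\Gamma_\JP}.
\end{equation}
Equation (\ref{eq:int}) gives
$\gamma_\JP\le242\,\rme\,(\ell+1)^2\Gamma_\JP$. Since $242\,\rme<660$ and
$\ell+1\le\log_24d$, this proves the upper bound in (\ref{eq:mainJ}).

For separable operations, the decomposition can be written down directly, in
analogy with the one for pure states \cite{Vid99}. Take any $h>h_{cc}(U)$ and a
decomposition of $U$ with $|\mathbf A|_c^2,|\mathbf B|_c^2\le h$. After adding
two terms of the form $A\otimes0$ and $0\otimes B$, both
$\sum_iA_i^\dagger A_i$ and $\sum_iB_i^\dagger B_i$ are equal to $hI$. Let
$K_\zeta=(\sum_i\zeta_iA_i)\otimes(\sum_j\zeta_j^*B_j)$, where the $\zeta_i$ are
independent standard complex Gaussian variables. The average of
$\zeta_i\zeta_j^*\zeta_k^*\zeta_l$ is
$\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}$, so
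\begin{equation}
U\rho U^\dagger=\big\langle K_\zeta\,\rho\,K_\zeta^\dagger\big\rangle_\zeta
-\sum_{i,j}(A_i\otimes B_j)\,\rho\,(A_i\otimes B_j)^\dagger.
\end{equation}
The last sum is $h^2$ times a product of trace preserving operations. The
average is therefore $1+h^2$ times a trace preserving separable operation, and
by Carath\'eodory's theorem it can be written with finitely many product
operators. This proves the upper bound in (\ref{eq:mainS}).

\section{Minimal negativity of the decompositions}
\label{sec:min}

It remains to show that no other decomposition can do substantially better. For
separable operations, this follows from the usual argument based on
entanglement generation \cite{Hof09,Piv24}. Let each party prepare a local
purification of its optimal density matrix in (\ref{eq:dual}) for $h_{cc}$. The
gate turns this product state into a pure state with Schmidt sum $S=h_{cc}$. In
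particular, $h_{cc}\ge1$. A decomposition of the gate expresses this output as a
real combination of product states, with absolute coefficients adding up to at
most $\sum_k|\kappa_k|$. Vidal and Tarrach \cite{Vid99} showed that this sum is
at least $2S^2-1$, which is the lower bound in (\ref{eq:mainS}).

The other bounds need a test that is sensitive to communication. For two linear
functionals $u$ and $v$ and an operation (\ref{eq:L}), let
\begin{equation}
\Omega(L)=\sum_\tau s_\tau\,u(A_\tau,B_\tau)\,v(A_\tau,B_\tau)^*.
\end{equation}
This is a fixed linear combination of the elements of the process matrix of $L$,
so it does not depend on how $L$ is represented. If $|\Omega(L)|\le1$ throughout
a class C, then
\begin{equation}
\label{eq:low}
\gamma_{\rm C}(U)\ge|u(U)|\,|v(U)|.
\end{equation}

For an instrument $(A_a)$ and a density matrix $p$, let $\mathsf A_x$ be the
matrix whose columns are the Hilbert--Schmidt vectors $w_x^p(A_a)$. Then
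\begin{equation}
\label{eq:bessel}
\|\mathsf A_c\|_2\le1,\qquad\|\mathsf A_r\|\le1.
\end{equation}
The first inequality is just $\sum_a\Tr pA_a^\dagger A_a\le1$. For the second,
unit vectors satisfy $\sum_a|\bra\phi A_a\ket\chi|^2\le1$. The singular value
decomposition and the triangle inequality extend this to
$\sum_a|\Tr QA_a|^2\le\|Q\|_1^2$ for any operator $Q$. With
$Q=Z^\dagger\sqrt p$ and $\|Q\|_1\le\|Z\|_2$, it follows that
$\mathsf A_r^\dagger$ does not increase the length of any vector $Z$.

Now let $u_{xy}$ be optimal witnesses for $U$. For two instruments, the numbers
$u_{xy}(A_a,B_b)$ form a matrix
$\mathsf M_{xy}=\mathsf A_x^T\,\mathsf T\,\mathsf B_y$ with $\|\mathsf T\|\le1$,
where each witness uses its own density matrices and its own $\mathsf T$. By
(\ref{eq:bessel}) and H\"older's inequality,
\begin{equation}
\label{eq:M}
\|\mathsf M_{cc}\|_1\le1,\qquad
\|\mathsf M_{cr}\|_2\le\|\mathsf A_c\|_2,\qquad
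\|\mathsf M_{rr}\|\le1.
\end{equation}

Applied to a single operator $A_a$, the second inequality reads
$\sum_b|u_{cr}(A_a,B_b)|^2\le\Tr pA_a^\dagger A_a$. It remains valid when the
instrument of B depends on $a$. Summing over $a$ shows that $u=v=u_{cr}$ gives
$|\Omega|\le1$ on the class $\to$. Hence $\gamma_\to\ge h_{cr}^2$, and by
symmetry $\gamma_\leftarrow\ge h_{rc}^2$. The class J is contained in both
one-way classes, so it obeys both bounds. Together with
$\gamma_\SEP\ge2h_{cc}^2-1\ge h_{cc}^2$, this proves the lower bounds in
(\ref{eq:mainJ}) and (\ref{eq:main1}).

In the class LO, the weights form two diagonal contractions $\mathsf s$ and
$\mathsf s'$. The choice $u=u_{cc}$ and $v=u_{rr}$ then gives
\begin{equation}
|\Omega(L)|=\big|\Tr\big(\mathsf s\,\mathsf M_{cc}\,\mathsf s'\,
\mathsf M_{rr}^\dagger\big)\big|
\le\|\mathsf M_{cc}\|_1\|\mathsf M_{rr}\|\le1.
\end{equation}
Thus $\gamma_\LO\ge h_{cc}h_{rr}$, which completes the proof of
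(\ref{eq:mainLO})--(\ref{eq:mainS}).

\section{Amplification factors for circuits of many gates}
\label{sec:many}

The four norms obey simple composition rules,
\begin{equation}
\label{eq:mult}
\fl
h_{xy}(KK')\le h_{xy}(K)\,h_{xy}(K'),\qquad
h_{xy}(K\otimes K')=h_{xy}(K)\,h_{xy}(K').
\end{equation}
In both cases, the upper bound follows by multiplying two decompositions term by
term, since the column or row norm of the resulting family is at most the
product of the two original norms. The lower bound for tensor products follows
by inserting product density matrices in (\ref{eq:dual}).

Consider a circuit in which gates $U_1,\dots,U_N$ cross the cut, with arbitrary
local unitaries between them. Local unitaries have $h_{xy}=1$, so the norms of
the whole circuit are at most $\prod_kh_{xy}(U_k)$. The upper bounds in
(\ref{eq:mainLO})--(\ref{eq:mainS}) therefore hold with these products in place
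of $h_{xy}$, where $d$ now refers to the whole circuit. When the gates act in
parallel, the lower bounds hold as well. Without communication, the worst case
cost of any given list of gates is thus known to within a factor of $33$,
regardless of $N$. In particular, every bipartite unitary satisfies
\begin{equation}
\label{eq:rate}
\lim_{N\to\infty}\gamma_{\rm C}(U^{\otimes N})^{1/N}=
\left\{\begin{array}{ll}
\Gamma_{\rm C}(U) & \mbox{for C}=\LO,\ \JP,\ \to,\\
h_{cc}(U)^2 & \mbox{for C}=\SEP.
\end{array}\right.
\end{equation}

If $U=\sum_k\eta_kV_k\otimes W_k$ is an operator Schmidt decomposition into
unitaries, then all four norms are equal to $\sum_k|\eta_k|$. This follows from
(\ref{eq:h}) and from (\ref{eq:dual}) with maximally mixed states. Equation
(\ref{eq:rate}) then reproduces the rates of \cite{Sch25,Har25}, including the
value $2$ for the controlled-NOT. It also explains why communication made no
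difference in those cases.

A further simplification occurs for any controlled gate
$U=\sum_jU_j\otimes\kb jj$. In a decomposition of such a gate, each $B_i$ can be
replaced by its diagonal part. This does not increase $|\mathbf B|_c$ or
$|\mathbf B|_r$, and it makes them equal. Hence $h_{cr}=h_{cc}$ and
$h_{rc}=h_{rr}$. Since $h_{rr}(U)=h_{cc}(U^\dagger)$, it follows that
\begin{equation}
\label{eq:ctrl}
\fl
2h_{cc}(U)^2-1\le\gamma_\LOCC(U)\le8h_{cc}(U)^2,\qquad
\Gamma_\LO(U)=\max\{h_{cc}(U),h_{cc}(U^\dagger)\}^2.
\end{equation}
With communication, the cost of a controlled gate is set by the entanglement
that it can create. Without communication, the entanglement that its inverse can
create counts equally.

\section{Simulation of gates that benefit from communication}
\label{sec:ex}

The differences between the classes can be seen in a simple permutation gate.
Let each party hold a site that is either empty, $\ket0$, or occupied by a
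particle with internal states $\ket1,\dots,\ket n$, and let $P=I-\kb00$. The
hopping gate $G_n=G_{\rm stay}+G_{\rm hop}$ moves a particle to the other site
if that site is empty,
\begin{eqnarray}
G_{\rm stay}&=&\kb00\otimes\kb00+P\otimes P,\nonumber\\
G_{\rm hop}&=&\sum_{j=1}^n\big(\kb0j\otimes\kb j0+\kb j0\otimes\kb0j\big).
\label{eq:hop}
\end{eqnarray}
For $p=q=\kb00$, the vector $(w_r^p\otimes w_c^q)(G_n)$ is
$\sum_{j=0}^n\kb0j\otimes\kb j0$. Hence $h_{rc}\ge n+1$, and by symmetry
$h_{cr}\ge n+1$. This reflects the fact that the gate contains a wire of
dimension $n+1$ in each direction, whose cost without communication was found in
\cite{Bre23}. For $p=q=\kb00/2+P/2n$, the weighted local operators in
(\ref{eq:hop}) are mutually orthogonal, and (\ref{eq:dual}) gives
$h_{cc}\ge1+\sqrt n$.

With two-way communication, the smaller of these two values determines the cost.
Let $\epsilon=\pm1$ be a shared random sign. Then $G_{\rm stay}$ is the average
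of the local unitaries $(\kb00+\epsilon P)\otimes(\kb00+\epsilon P)$. For the
other part, use (\ref{eq:amp}) with $f=1$, $\mu_a=\nu_b=1/n$ for
$a,b=1,\dots,n$, and
\begin{eqnarray}
A_a=\kb aa+\frac{\kb00}{\sqrt n},\qquad
&V_{ab}=\kb0a+\epsilon\kb b0,\nonumber\\
B_b=\kb bb+\frac{\kb00}{\sqrt n},\qquad
&W_{ab}=\epsilon\kb0b+\kb a0.
\end{eqnarray}
The average of this amplitude over $\epsilon$ is $G_{\rm hop}/\sqrt n$.
Therefore $G_n/(1+\sqrt n)$ is a convex combination of elementary amplitudes.
Tensor products of elementary amplitudes are again elementary, so (\ref{eq:int})
and the lower bounds of section \ref{sec:min} give
\begin{eqnarray}
2(1+\sqrt n)^{2N}-1\le\gamma_\LOCC(G_n^{\otimes N})\le2(1+\sqrt n)^{2N},
\nonumber\\
\gamma_\LO(G_n^{\otimes N})\ge\gamma_\to(G_n^{\otimes N})\ge(1+n)^{2N}.
\end{eqnarray}
For the two qutrit gate $G_2$, two-way communication lowers the base of the
exponential from at least $9$ to exactly $3+2\sqrt2$. For the four qubit gate
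$G_3$, a single copy is enough to separate the classes,
\begin{equation}
\gamma_\LOCC(G_3)\le8+4\sqrt3<16\le\gamma_\LO(G_3).
\end{equation}
This answers Question 1 of \cite{Sch25} for general gates.

\begin{table}[th]
\caption{\label{norms}
The four norms of the basic non-local operations on qubits. In each case, the
displayed decomposition gives the upper bound, and maximally mixed states in
(\ref{eq:dual}) give the lower bound.}
\begin{indented}
\item[]\begin{tabular}{llcccc}
\br
Operation & Operator & $h_{cc}$ & $h_{cr}$ & $h_{rc}$ & $h_{rr}$\\
\mr
create a Bell pair & $\Phi_2=\sum_j\ket j\otimes\ket j/\sqrt2$
& $\sqrt2$ & 1 & 1 & $1/\sqrt2$\\
remove a Bell pair & $\Phi_2^\dagger=\sum_j\bra j\otimes\bra j/\sqrt2$
& $1/\sqrt2$ & 1 & 1 & $\sqrt2$\\
send from A to B & $\sum_j\bra j\otimes\ket j$
& $\sqrt2$ & 1 & 2 & $\sqrt2$\\
send from B to A & $\sum_j\ket j\otimes\bra j$
& $\sqrt2$ & 2 & 1 & $\sqrt2$\\
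\br
\end{tabular}
\end{indented}
\end{table}

Much larger differences can be built from the operations in table \ref{norms}.
The construction follows the idea behind the asymmetric gates of Harrow and Shor
\cite{Har10}, in which a cycle consists of many small steps and one large step.
Let each local space be a direct sum of sectors $k=0,\dots,n$, with $n\ge1$. In
the product of the two sectors labelled $k$, choose a subspace $C_k$ with
projector $P_k$, all of the same dimension. Let $T_k$ map $C_k$ isometrically
onto $C_{k+1}$, with $C_{n+1}=C_0$, and vanish on the orthogonal complement.
Then
\begin{equation}
U=I-\sum_kP_k+\sum_kT_k
\end{equation}
is unitary.

In both examples below, $P_k$ is a tensor product of local identities and Bell
projectors $\Phi_2\otimes\Phi_2^\dagger$, so $h_{xy}(P_k)=1$. Within each of the
two sums, different terms have orthogonal local input spaces and orthogonal
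local output spaces. Joining decompositions with $|\mathbf A|_x=|\mathbf B|_y$
therefore bounds the norm of the sum by the largest norm of a term. Conversely,
$T_n$ is obtained from $U$ by local projections. Thus
\begin{equation}
\label{eq:cycle}
h_{xy}(T_n)\le h_{xy}(U)\le2+\max_kh_{xy}(T_k).
\end{equation}

In the first example, sector $k$ consists of $k$ qubits, and $C_k$ is spanned by
$k$ Bell pairs. Each small step creates one pair, and $T_n$ removes all $n$ of
them. The local dimension is $2^{n+1}-1$. Table \ref{norms} and equations
(\ref{eq:mult}) and (\ref{eq:cycle}) give $1\le h_{cc}\le2+\sqrt2$,
$h_{cr},h_{rc}\le3$ and $2^{n/2}\le h_{rr}\le2^{n/2}+2$.

These values can be compared with the product extent $\xi$ of \cite{Har25},
which is the minimum of $2(\sum_k|\eta_k|)^2-\sum_k|\eta_k|^2$ over all
decompositions $U=\sum_k\eta_kV_k\otimes W_k$ into local unitaries. Each norm
$h_{xy}$ is at most $\sum_k|\eta_k|$, so $\xi\ge h_{rr}^2$. For this gate,
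\begin{equation}
\xi\ge2^n,\qquad\gamma_\LO=\Theta(2^{n/2}),\qquad\gamma_\JP=O(n^2).
\end{equation}
The product extent is thus exponentially far from optimal even within LO, and
joint post-processing gives a second exponential gain without any communication
between the running devices.

In the second example, $C_k$ contains $k$ Bell pairs together with $n$ data
qubits in an arbitrary state, of which A holds $k$ and B holds $n-k$. Each small
step sends one data qubit from B to A and creates one pair, so its norms are
$(h_{cc},h_{cr},h_{rc},h_{rr})=(2,2,1,1)$. The large step returns all data
qubits to B and removes all pairs, as in teleportation, and its norms are
$(1,1,2^n,2^n)$. The dimension of A is $d=(4^{n+1}-1)/3$, and that of B is
$(n+1)2^n\le d$. Equations (\ref{eq:cycle}), (\ref{eq:main1}) and
(\ref{eq:mainJ}) now give
\begin{equation}
\label{eq:max}
\gamma_\LOCC\le\gamma_\to\le128,\qquad
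\gamma_\LO\ge\gamma_\JP\ge4^n\ge\frac{3d}4.
\end{equation}

This is the largest possible separation, up to a constant. For any family on a
space of dimension at most $d$,
$|\mathbf A|_r^2\le\sum_i\Tr A_i^\dagger A_i\le d\,|\mathbf A|_c^2$. Hence
$\Gamma_\LO\le d\,h_{cc}^2$, and every unitary satisfies
\begin{equation}
\gamma_\LO\le33\,d\,\gamma_\LOCC.
\end{equation}

\section{On the scope of the optimal decompositions}

The results concern exact decompositions across a cut between two parties. The
simulation in \cite{Hof09} separates all qubits at once, and for that problem
the present lower bounds apply to each cut, but no matching upper bound for
general gates is claimed. For the gates solved in \cite{Sch25,Har25}, the exact
formulas given there remain sharper than the constants obtained here.

It should also be kept in mind that $\gamma$ measures only the statistical cost.
The local operations obtained from (\ref{eq:GT}) act jointly on all the systems
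of one party and may depend on the entire circuit. No bound on their gate
complexity has been derived. In contrast, the joint decompositions of two qubit
gates in \cite{Sch25} do not require any knowledge of the operations between the
gates.

Finally, the general bounds obtained for unrestricted two-way communication are
\begin{equation}
2h_{cc}^2-1\le\gamma_\LOCC\le2\big(h_{cc}+\min\{h_{cr},h_{rc}\}\big)^2,
\end{equation}
which follow from (\ref{eq:mainS}), (\ref{eq:oneway}) and its mirror image. They
fix the rate at $h_{cc}^2$ whenever $\min\{h_{cr},h_{rc}\}\le h_{cc}$, as is the
case for controlled gates. The hopping gate shows that the same rate can be
reached even when this condition fails. Whether it is reached for every unitary
remains open. By (\ref{eq:mainS}), any larger lower bound on the rate would have
to distinguish LOCC from separable operations.

\section{Conclusions}

The cost of simulating an arbitrary bipartite unitary with negative
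probabilities is governed by four computable norms. For $N$ parallel copies of a
gate and no communication, the base of the optimal amplification factor is
$\max\{h_{cc}^2,h_{cr}^2,h_{rc}^2,h_{cc}h_{rr}\}$. Joint post-processing removes
the last entry from this maximum, one-way communication also removes the third,
and separable operations leave only the first. For two qubit gates, all four
entries are equal, so the cost appears to measure entanglement generation alone.
For larger gates they can differ exponentially, and a gate that can be simulated
at constant cost with classical communication may require a cost proportional to
its local dimension without it.

\end{document}
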